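\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\wfd}{wfd}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\intP}{\mathbin{\underline{\otimes}}}
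\newcommand{\intL}{\mathbin{\overset{\mathbf L}{\underline{\otimes}}}}
\newcommand{\RH}{\mathbf R\mathbb H}
\newcommand{\RHom}{\mathbf R\mathrm{Hom}}
\newcommand{\RInd}{\mathbf R\mathrm{Ind}}

\begin{document}

\title{Homological dimensions of internal tensor products\\ and Specht filtrations of Kronecker products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Krause's internal tensor product of strict polynomial functors lifts the Kronecker product of symmetric group representations.
In characteristic $p$ it is not exact and it does not preserve Weyl filtrations.
We measure both failures exactly, for all pairs of functors, using a graded character that is multiplicative for the derived product.
In particular, a functor has a Weyl filtration if and only if its derived internal square has no higher homology.
For $p\geq5$ we deduce a necessary and sufficient condition for the Kronecker product of two Specht modules with $p$-regular labels to have a Specht filtration.
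For two partitions of the same weight less than $p$, the condition is an inequality between leg lengths of rim hooks.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $k$ be an algebraically closed field of characteristic $p>0$.
Much of the modular representation theory of $GL_n(k)$ rests on the theorem that a tensor product of Weyl modules has a Weyl filtration~\cite{Wang,Donkin,Mathieu}.
It makes the Littlewood--Richardson rule a statement about modules in every characteristic.
For the symmetric group $S_d$, Hemmer and Nakano~\cite{HN} showed that Specht filtrations behave much like Weyl filtrations once $p\geq 5$.
The analogy breaks down for tensor products, compare~\cite{Hemmer}.
Already for $d=p$, some Kronecker products $S^\lambda\otimes S^\mu$ of Specht modules have a Specht filtration and others do not.
One would like to know which ones do. These are the products whose decomposition in characteristic $0$ survives as a filtration in characteristic $p$.

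\medskip

Kulkarni, Srivastava and Subrahmanyam~\cite{KSS} supplied a setting for this question.
They proved that the Schur functor turns the internal tensor product $\intP$ of Krause~\cite{Krause}, defined on the category $\cP_d$ of strict polynomial functors of degree $d$, into the Kronecker product (see also~\cite{AR}).
They then examined the Weyl functors $\Delta(\lambda)$ and their duals $\nabla(\lambda)$.
The product of $\Delta(\lambda)$ with a projective functor has a Weyl filtration, while $\Delta(\lambda)\intP\Delta(\mu)$ may have none.
The derived product $\Delta(\lambda)\intL\Delta(\mu)$ never has higher homology, while $\nabla(\lambda)\intL\nabla(\mu)$ sometimes does.
They suggested that this homological structure, which the Schur functor forgets, should be useful for both groups.
We show that it determines the highest weight structure of $\cP_d$, and we use it to study the question above.

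\medskip

Let $\Pi_d$ be the set of partitions $\rho=(p^{r_1},\dots,p^{r_\ell})$ of $d$ into powers of $p$, i.e., the cycle types of $p$-elements in $S_d$.
Let $I^{(r)}$ be the $r$-th Frobenius twist of the identity functor.
For $X$ in the bounded derived category $\cD_d$ of $\cP_d$, put
$$
\delta(\rho)=d-\ell,\qquad I^\rho=I^{(r_1)}\otimes\dots\otimes I^{(r_\ell)},\qquad
\chi_X(\rho)=\sum_i \dim\Ext^i(X,I^\rho)\,t^i .
$$
We call $\chi_X$ the \emph{graded character} of $X$. At $t=-1$ it gives values of the ordinary character of $S_d$ attached to $X$.
Our results are as follows.

\medskip

(1) {\it Exact formulas for every product.}
The graded character is multiplicative for $\intL$ (Proposition~\ref{prop:mult}).
It determines the projective dimension $\pd$, the Weyl filtration dimension $\wfd$, and the top degree $\hd$ of nonzero homology (Theorem~\ref{thm:main}).
For all $X,Y$ in $\cD_d$ we get
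\begin{align*}
\pd (X\intL Y)&=\max_{\rho\in\Pi_d}\big(\deg\chi_X(\rho)+\deg\chi_Y(\rho)\big),\\
\wfd (X\intL Y)&=\max_{\rho\in\Pi_d}\big(\deg\chi_X(\rho)+\deg\chi_Y(\rho)-\delta(\rho)\big),\\
\hd (X\intL Y)&=\max_{\rho\in\Pi_d}\big(\deg\chi_X(\rho)+\deg\chi_Y(\rho)-2\delta(\rho)\big).
\end{align*}
Thus one can tell whether a product has higher homology, or a Weyl filtration, from finitely many integers attached to each factor separately.

\medskip

(2) {\it The tensor structure determines the highest weight structure.}
A complex is a functor exactly when all exponents in $\chi_X(\rho)$ lie in $[0,2\delta(\rho)]$ for every $\rho$.
The two halves of this interval characterize Weyl and dual Weyl filtrations.
Its left end, midpoint and right end characterize projective, tilting and injective functors (Corollary~\ref{cor:table}).
For every $X$ we have
$$\hd(X\intL X)=2\wfd X.$$
So the vanishing theorem of~\cite{KSS} has a strong converse: {\it a functor $X$ has a Weyl filtration if and only if $X\intL X$ has no higher homology} (Corollary~\ref{cor:square}).

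\medskip

(3) {\it Weyl functors.}
Let $s_w(\lambda)$ be the largest total leg length of $w$ rim $p$-hooks removed successively from $\lambda$.
If $\lambda$ and $\mu$ have the same $p$-weight $m<p$, for instance if they lie in one block with abelian defect groups, then
$$
\wfd\big(\Delta(\lambda)\intP\Delta(\mu)\big)=\max_{0\leq w\leq m}\big(s_w(\lambda)+s_w(\mu)-(p-1)w\big),\qquad
\hd\big(\nabla(\lambda')\intL\nabla(\mu')\big)=s_m(\lambda)+s_m(\mu).
$$
This is a case of Theorem~\ref{thm:weyl} and Proposition~\ref{prop:nabla}, which give bounds in arbitrary weight.

\medskip

(4) {\it Specht filtrations.}
Let $p\geq5$ and let $\lambda,\mu$ be $p$-regular, of any weight.
Then $S^\lambda\otimes S^\mu$ has a Specht filtration if and only if
$\deg\chi_{\Delta(\lambda)}(\rho)+\deg\chi_{\Delta(\mu)}(\rho)\leq\delta(\rho)$ for all $\rho$ (Theorem~\ref{thm:specht}).
In the situation of (3) this says that
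$$s_w(\lambda)+s_w(\mu)\leq(p-1)w\qquad\text{for all } w\leq m.$$
One consequence, valid in every weight, is that $S^\lambda\otimes S^\mu$ has a Specht filtration as soon as $S^\lambda\otimes S^\lambda$ and $S^\mu\otimes S^\mu$ do.

\medskip

The statements in (1) and (2) hold for all $p$ and $d$.
Their translation into rim hook combinatorics is not complete.
When both weights are at least $p$, our two bounds in general differ.
For some pairs of unequal weight, described in Definition~\ref{def:exceptional}, we have only the upper bound.
When a filtration exists its multiplicities are Kronecker coefficients, for which we give no new rule.
For the hook and two-row cases of that problem see~\cite{Blasiak,LP}.

\medskip

Several ingredients have antecedents.
Touz\'e~\cite{Touze18} used the {\it lowest} degree of Ext groups with the functors $I^\rho$ to study cup products and to compare cohomology of the two groups.
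He also computed internal tensor products involving Frobenius twists.
The functors $\Ext^*(-,I^\rho)$ play the part of Brauer quotients of complexes of permutation modules, whose detection properties are studied by Bouc~\cite{Bouc} and by Balmer and Gallauer~\cite{BG}.
Cha\l{}upnik~\cite{Ch09} related Ext groups of twisted Weyl functors to $p$-quotients.
Total leg length is, up to a factor of 2, the spin statistic of Lascoux, Leclerc and Thibon~\cite{LLT}.
Our method is to use the {\it highest} degree, where Ext is right exact, and to move between $\pd$, $\wfd$ and $\hd$ by Koszul duality, which merely shifts graded characters.
For (3) we use the part of Bott's theorem that remains true in characteristic $p$.

\section{Strict polynomial functors and homological dimensions}\label{sec:back}

We collect the known facts that we need. They concern the internal tensor product~(\ref{subsec:int}), Weyl filtrations~(\ref{subsec:weyl}), Koszul duality~(\ref{subsec:koszul}), the Schur functor~(\ref{subsec:schur}), Frobenius twists~(\ref{subsec:twist}) and rim hooks~(\ref{subsec:hooks}).
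Our notation mostly follows~\cite{KSS,Krause}.

\subsection{Internal tensor product and internal Hom}\label{subsec:int}

The divided power category has finite dimensional vector spaces as objects, with morphisms $\Gamma^d\Hom(V,W)=\Hom_{S_d}(V^{\otimes d},W^{\otimes d})$.
As $k$ is infinite, this space is spanned by the maps $f^{\otimes d}$ with $f\in\Hom(V,W)$.
By a {\it functor} we mean an object of the category $\cP_d$ of $k$-linear functors from the divided power category to finite dimensional vector spaces.
We regard functors as complexes in degree $0$, and write $\Ext^i(X,Y)=\Hom_{\cD_d}(X,Y[i])$.
For $n\geq d$, evaluation on $k^n$ identifies $\cP_d$ with the finite dimensional polynomial representations of $GL_n$ of degree $d$.
It also identifies Ext groups in $\cP_d$ with rational Ext groups for $GL_n$~\cite[Section 3]{FS}.

\medskip

The functors $\Gamma^{d,V}=\Gamma^d\Hom(V,-)$ satisfy $\Hom(\Gamma^{d,V},F)\simeq F(V)$ and are projective generators.
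So are the functors $\Gamma^\alpha=\Gamma^{\alpha_1}\otimes\dots\otimes\Gamma^{\alpha_n}$, where $\alpha$ runs over the compositions of $d$.
The functors $\wedge^\alpha$ and $\sym^\alpha$ are defined likewise, and the latter are injective cogenerators.
The duality $F^\circ(V)=F(V^*)^*$ is exact and gives $\Ext^i(X,Y)\simeq\Ext^i(Y^\circ,X^\circ)$.
The category $\cP_d$ has finite global dimension~\cite{AB88}, so each object of $\cD_d$ is isomorphic to a bounded complex of projectives.

\medskip

The internal tensor product $\intP$ and internal hom $\mathbb H$ satisfy, naturally in $V$ and $W$,
\begin{equation}\label{eq:rep}
\Gamma^{d,V}\intP\Gamma^{d,W}\simeq\Gamma^{d,V\otimes W},\qquad
\mathbb H(\Gamma^{d,V},\Gamma^{d,W})\simeq\Gamma^{d,V^*\otimes W}.
\end{equation}
For projective $P$, both $P\intP-$ and $\mathbb H(P,-)$ are exact.
So the derived functors $\intL$ and $\RH$ on $\cD_d$ may be computed by replacing both arguments by bounded complexes of projectives.
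We also have $\sym^d\intP\Gamma^\alpha\simeq\sym^\alpha$ and $X^\circ\simeq\RH(X,\sym^d)$.
For all this see~\cite[Sections 2--4]{Krause} and~\cite[Sections 2 and 3.2]{KSS}.

\subsection{Weyl filtrations}\label{subsec:weyl}

For a partition $\lambda$ of $d$, the Weyl functor $\Delta(\lambda)$ has simple head $L(\lambda)$, and $\nabla(\lambda)=\Delta(\lambda)^\circ$.
The $L(\lambda)$ are self-dual and exhaust the simple functors.
The kernel of the projective cover $P(\lambda)\to\Delta(\lambda)$ has a Weyl filtration.
We have
\begin{equation}\label{eq:orth}
\Ext^i(\Delta(\lambda),\nabla(\mu))=\begin{cases}k&\text{if } i=0\text{ and }\lambda=\mu,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The same holds for arbitrary dominant weights of $GL_n$.
A functor $X$ has a Weyl filtration if and only if $\Ext^i(X,\nabla(\nu))=0$ for all $\nu$ and all $i>0$.
See~\cite[II.4.13, II.4.16 and II.A]{Jantzen}.
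A functor is {\it tilting} if it has both a Weyl and a dual Weyl filtration.

\medskip

For $X$ in $\cD_d$ define
\begin{align*}
\pd X&=\max\{i:\Ext^i(X,F)\neq0\text{ for some functor }F\},\\
\wfd X&=\max\{i:\Ext^i(X,\nabla(\nu))\neq0\text{ for some }\nu\},\\
\hd X&=\max\{i:H^{-i}(X)\neq0\},
\end{align*}
with $\max\emptyset=-\infty$.
For a nonzero functor, $\wfd X$ is the usual Weyl filtration dimension. It is zero exactly when $X$ has a Weyl filtration.

\subsection{Koszul duality}\label{subsec:koszul}

The functor $\Theta=\wedge^d\intL-$ is an autoequivalence of $\cD_d$ with inverse $\RH(\wedge^d,-)$. It satisfies
\begin{equation}\label{eq:theta}
\Theta\Gamma^\alpha\simeq\wedge^\alpha,\qquad\Theta\Delta(\lambda)\simeq\nabla(\lambda'),
\end{equation}
where $\lambda'$ is the conjugate partition~\cite{Ch08,Touze13,Krause}.
Hence $\Theta$ fixes $\otimes^d$ and takes functors with a Weyl filtration to functors with a dual Weyl filtration.
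The case $\lambda=(1^d)$ reads $\wedge^d\intL\wedge^d\simeq\sym^d$. Therefore $\Theta^2\Gamma^\alpha\simeq\sym^\alpha$.

\subsection{Schur functor}\label{subsec:schur}

The Schur functor $\Sch=\Hom(\otimes^d,-)$ takes $F$ to the $(1^d)$-weight space of $F(k^d)$, a $kS_d$-module.
It is exact, and $\Sch(\otimes^d)\simeq kS_d$.
It takes $\nabla(\lambda)$ to the Specht module $S^\lambda$ and $\Delta(\lambda)$ to $(S^\lambda)^*$~\cite[Chapter 6]{Green}.
By~\cite[Section 3.1]{KSS} or~\cite{AR},
\begin{equation}\label{eq:sch}
\Sch(X\intP Y)\simeq\Sch(X)\otimes\Sch(Y).
\end{equation}
Let $\cR$ be the right adjoint of $\Sch$.
Since $\Sch(\Gamma^{d,V})\simeq(V^*)^{\otimes d}$, the functor $\Sch$ is fully faithful on projectives.
So the unit $P\to\cR\Sch(P)$ is an isomorphism for projective $P$.

\medskip

A partition is {\it $p$-regular} if no positive part occurs $p$ or more times, and {\it $p$-restricted} if its conjugate is $p$-regular.
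By a theorem of Clausen and James, $L(\lambda)$ is a quotient of $\otimes^d$, or equivalently $\Sch L(\lambda)\neq0$, if and only if $\lambda$ is $p$-restricted~\cite[Section 6.4]{Green}.

\subsection{Frobenius twists}\label{subsec:twist}

Write $F^{(r)}=F\circ I^{(r)}$. Twisting is exact and commutes with ordinary tensor products.
The functors $I^\rho$ are self-dual. We use two facts about them.

\begin{proposition}\label{prop:twist}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Every simple object of $\cP_d$ is a quotient of $I^\rho$ for some $\rho\in\Pi_d$.
\item $\Ext^i(\wedge^d,I^\rho)$ is $k$ for $i=\delta(\rho)$ and is zero otherwise.
\end{enumerate}
\end{proposition}

For (a), Steinberg's theorem~\cite[II.3.17]{Jantzen} writes a simple functor as $\bigotimes_rL(\lambda^r)^{(r)}$ with each $\lambda^r$ $p$-restricted, and each $L(\lambda^r)$ is a quotient of a tensor power.
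When $\rho$ has one part, (b) is the dual of a calculation in~\cite[Section 4]{FS}.
The general case follows from the exponential property $\Ext^*(\wedge^{a+b},F\otimes G)\simeq\Ext^*(\wedge^a,F)\otimes\Ext^*(\wedge^b,G)$ for $F\in\cP_a$ and $G\in\cP_b$~\cite[Theorem 1.7]{FFSS}.

\subsection{Rim hooks}\label{subsec:hooks}

Our reference is~\cite[Section 2.7]{JK}.
The {\it leg length} of a rim hook is one less than its number of rows.
Represent a partition $\lambda$ with at most $n$ parts by beads at the positions $\lambda_i+n-i$ for $1\leq i\leq n$.
Removing a rim $p$-hook moves one bead down by $p$ to a vacant non-negative position. The leg length is the number of beads passed.
Every maximal sequence of removals has the same length $\wt(\lambda)$, the {\it weight} of $\lambda$, and ends at the $p$-core of $\lambda$.

\medskip

A {\it $w$-sequence} for $\lambda$ is a sequence of $w$ successive removals of rim $p$-hooks, starting at $\lambda$.
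Its {\it height} is the sum of the leg lengths.
For $0\leq w\leq\wt(\lambda)$, let $s_w(\lambda)$ be the largest height of a $w$-sequence. Sequences of that height will be called {\it optimal}.
We note three elementary properties.
\begin{enumerate}[label=(H\arabic*),leftmargin=*]
\item If $w<\wt(\lambda)$ then $s_{w+1}(\lambda)\geq s_w(\lambda)$, since every $w$-sequence can be continued.
\item All sequences from $\lambda$ to a given $\kappa$ have heights of the same parity.
Indeed, beads congruent modulo $p$ keep their order. So $\lambda$ and $\kappa$ determine the permutation by which the beads are reordered, and its sign is $(-1)^{\text{height}}$.
\item A partition has a rim $p$-hook of leg length $p-1$ if and only if it is not $p$-regular. In particular $p$-cores are $p$-regular.
\end{enumerate}

\section{Results}\label{sec:main}

For a Laurent polynomial $f$ in $t$, let $\deg f$ and $\ord f$ be its largest and smallest exponents, with $\deg0=-\infty$ and $\ord0=+\infty$.
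Unless stated otherwise, $\rho$ ranges over $\Pi_d$.

\subsection{The graded character is multiplicative}\label{sec:mult}

We compute the effect of $\intL$, $\RH$, $\Theta$ and duality on $\chi_X(\rho)=\sum_i\dim\Ext^i(X,I^\rho)t^i$.

\begin{proposition}\label{prop:mult}
Let a bar denote the substitution $t\mapsto t^{-1}$. For $X,Y$ in $\cD_d$ we have
$$
\chi_{X\intL Y}(\rho)=\chi_X(\rho)\chi_Y(\rho),\qquad
\chi_{\RH(X,Y)}(\rho)=\overline{\chi_X(\rho)}\,\chi_Y(\rho),
$$
$$
\chi_{\Theta X}(\rho)=t^{\delta(\rho)}\chi_X(\rho),\qquad
\chi_{X^\circ}(\rho)=t^{2\delta(\rho)}\,\overline{\chi_X(\rho)}.
$$
\end{proposition}

\begin{proof}
The Frobenius twist of vector spaces commutes with tensor products and duals. This gives isomorphisms
$$I^\rho(V\otimes W)\simeq I^\rho(V)\otimes I^\rho(W),\qquad I^\rho(V^*\otimes W)\simeq I^\rho(V)^*\otimes I^\rho(W)$$
that are compatible with the morphisms $f^{\otimes d}$ in each variable.
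These morphisms span, so the isomorphisms are natural on the divided power category in each variable.
By~\eqref{eq:rep} and the Yoneda lemma we get natural isomorphisms
\begin{align*}
\Hom(P\intP Q,I^\rho)&\simeq\Hom(P,I^\rho)\otimes\Hom(Q,I^\rho),\\
\Hom(\mathbb H(P,Q),I^\rho)&\simeq\Hom(P,I^\rho)^*\otimes\Hom(Q,I^\rho)
\end{align*}
for representable $P$ and $Q$.
They extend to direct sums and summands, and then to bounded complexes of projectives.
The K\"unneth formula gives the first two identities.
Proposition~\ref{prop:twist}(b) says that $\chi_{\wedge^d}(\rho)=t^{\delta(\rho)}$, which gives the third.
In particular $\chi_{\sym^d}(\rho)=t^{2\delta(\rho)}$. The last identity now follows from $X^\circ\simeq\RH(X,\sym^d)$.
\end{proof}

\begin{remark}
Let $\ch X$ be the formal character of $X$, viewed as a symmetric function. The character of $I^\rho$ is the power sum $p_\rho$.
The value of $\chi_X(\rho)$ at $t=-1$ is $\langle\ch X,p_\rho\rangle$, as one checks on the generators $\Gamma^\alpha$.
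For $X=\Delta(\lambda)$ this is the value of the irreducible character $\chi^\lambda$ of $S_d$ on the class $\rho$.
\end{remark}

\subsection{The graded character determines homological dimensions}\label{sec:dim}

We express $\pd$, $\wfd$ and $\hd$ through the graded character, and then apply the formulas to products.
The point is that each of the three is the projective dimension of $\Theta^{-c}X$ for a suitable $c$.

\begin{lemma}\label{lem:test}
Let $\mathcal G$ be a family of functors such that every simple functor is a quotient of a member of $\mathcal G$. For all $X$ in $\cD_d$,
$$\pd X=\max\{i:\Ext^i(X,G)\neq0\text{ for some }G\in\mathcal G\}.$$
\end{lemma}

\begin{proof}
We may assume $X\neq0$, so that $m=\pd X$ is an integer.
As $\Ext^{m+1}(X,-)$ vanishes on $\cP_d$, the functor $\Ext^m(X,-)$ is right exact on $\cP_d$.
It is nonzero on some functor, and hence on a simple functor $L$.
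By right exactness it is nonzero on any $G$ that maps onto $L$.
\end{proof}

\begin{theorem}\label{thm:main}
For all $X$ in $\cD_d$ we have
\begin{align*}
\pd X&=\max_\rho\ \deg\chi_X(\rho),\\
\wfd X&=\max_\rho\big(\deg\chi_X(\rho)-\delta(\rho)\big),\\
\hd X&=\max_\rho\big(\deg\chi_X(\rho)-2\delta(\rho)\big).
\end{align*}
The same formulas hold for $X_1\intL\cdots\intL X_r$, with $\sum_j\deg\chi_{X_j}(\rho)$ in place of $\deg\chi_X(\rho)$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:test} to three families.
The family $\{I^\rho\}$ qualifies by Proposition~\ref{prop:twist}(a), and gives the first formula.
Next, by~\eqref{eq:theta},
$$\Ext^i(\Theta^{-1}X,\Delta(\nu))\simeq\Ext^i(X,\nabla(\nu')).$$
So the family $\{\Delta(\nu)\}$ gives $\wfd X=\pd\Theta^{-1}X$.
Finally, since $\sym^\alpha$ is injective,
$$\Ext^i(\Theta^{-2}X,\Gamma^\alpha)\simeq\Ext^i(X,\sym^\alpha)\simeq\Hom(H^{-i}(X),\sym^\alpha).$$
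The $\sym^\alpha$ cogenerate, so the family $\{\Gamma^\alpha\}$ gives $\hd X=\pd\Theta^{-2}X$.

\medskip

By Proposition~\ref{prop:mult} we have $\chi_{\Theta^{-c}X}(\rho)=t^{-c\delta(\rho)}\chi_X(\rho)$.
Applying the first formula to $\Theta^{-1}X$ and $\Theta^{-2}X$ therefore gives the other two.
The last assertion follows from the same proposition.
\end{proof}

\begin{corollary}\label{cor:table}
An object $X$ of $\cD_d$ has a property in the left column if and only if, for every $\rho$, all exponents of $\chi_X(\rho)$ lie in the set in the right column.
\begin{center}\upshape
\begin{tabular}{l|c}
$X$ is isomorphic to & exponents of $\chi_X(\rho)$\\ \hline
a functor & $[0,2\delta(\rho)]$\\
a functor with a Weyl filtration & $[0,\delta(\rho)]$\\
a functor with a dual Weyl filtration & $[\delta(\rho),2\delta(\rho)]$\\
a projective functor & $\{0\}$\\
a tilting functor & $\{\delta(\rho)\}$\\
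an injective functor & $\{2\delta(\rho)\}$
\end{tabular}
\end{center}
\end{corollary}

\begin{proof}
The complex $X$ is isomorphic to a functor if and only if $\hd X\leq0$ and $\hd X^\circ\leq0$.
For a functor $X$, the conditions $\wfd X\leq0$, $\wfd X^\circ\leq0$, $\pd X\leq0$ and $\pd X^\circ\leq0$ mean respectively that $X$ has a Weyl filtration, has a dual Weyl filtration, is projective, and is injective.
Now use Theorem~\ref{thm:main} together with $\deg\chi_{X^\circ}(\rho)=2\delta(\rho)-\ord\chi_X(\rho)$.
\end{proof}

Since exponents add under $\intL$, the table explains several results of~\cite[Section 3.3]{KSS} at once, over a field.
For example, if $X$ and $Y$ have Weyl filtrations then $X\intL Y$ is a functor, so it equals $X\intP Y$.
The table also gives converses.

\begin{corollary}\label{cor:square}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item For all $X$ in $\cD_d$ we have $\hd(X\intL X)=2\wfd X$.
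In particular, a functor $X$ has a Weyl filtration if and only if $H^i(X\intL X)=0$ for all $i\neq0$.
\item If $X\intL X$ and $Y\intL Y$ are functors with Weyl filtrations, then so are $X$, $Y$ and $X\intL Y$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a) both sides equal $\max_\rho(2\deg\chi_X(\rho)-2\delta(\rho))$.
In (b) the hypothesis says that all exponents of $\chi_X(\rho)$ and $\chi_Y(\rho)$ lie in $[0,\delta(\rho)/2]$.
\end{proof}

Taking $X$ simple in (a), we see that $L(\lambda)\intL L(\lambda)$ has no higher homology if and only if $\Delta(\lambda)$ is irreducible.

\begin{remark}
Theorem~\ref{thm:main} also gives the exact connectivity of the Dold--Puppe derived functors of any nonzero $F\in\cP_d$.
Touz\'e~\cite{Touze13} showed that $L_jF(-;n)\simeq H^{nd-j}(\Theta^{-n}F)$.
The top cohomological degree of a complex $Y$ is $\hd Y^\circ=-\min_\rho\ord\chi_Y(\rho)$.
So the least $j$ with $L_jF(-;n)\neq0$ is $\min_\rho\big(n\ell(\rho)+\ord\chi_F(\rho)\big)$, where $\ell(\rho)$ is the number of parts of $\rho$.
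\end{remark}

\subsection{Graded characters of Weyl functors}\label{sec:mn}

In this section we estimate $\tau_\lambda(\rho):=\deg\chi_{\Delta(\lambda)}(\rho)$.
We start with a homological form of the Murnaghan--Nakayama rule, in which the sign of a rim hook becomes a shift by its leg length.
We say that an object of a derived category is {\it built from} a finite list of objects if it is an iterated extension of them, each used once.

\begin{lemma}\label{lem:pieri}
Let $\lambda$ be a partition of $d$, let $1\leq m\leq d/p$ and let $F\in\cP_{d-pm}$.
Then $\RHom(\Delta(\lambda),F\otimes(\wedge^m)^{(1)})$ is built from complexes $\RHom(\Delta(\kappa),F)[-l]$ indexed by certain $m$-sequences for $\lambda$.
Here $\kappa$ is the end of the sequence and $l$ is its height.
For $m=1$ every $1$-sequence occurs exactly once.
\end{lemma}

\begin{proof}
Let $G=GL_d$, let $B$ be its lower triangular Borel subgroup, and let $\omega=(d-1,\dots,1,0)$.
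We identify functors with their values on $k^d$.
For $\gamma\in\mathbb Z^d$ put $R(\gamma)=\RInd_B^G(\gamma-\omega)$, and let $l(\gamma)$ be the number of pairs $i<j$ with $\gamma_i<\gamma_j$.

\medskip

{\it Step 1.} Suppose that
\begin{equation}\label{eq:near}
\gamma_j-\gamma_i<p\qquad\text{for all } i<j.
\end{equation}
We claim that $R(\gamma)=0$ if $\gamma$ has a repeated entry.
Otherwise $R(\gamma)\simeq\nabla(\kappa)[-l(\gamma)]$, where $\kappa+\omega$ is the decreasing rearrangement of $\gamma$.

Use induction on $l(\gamma)$.
If $\gamma$ is strictly decreasing, the claim is Kempf's vanishing theorem.
If $\gamma_i=\gamma_{i+1}$ for some $i$, then $R(\gamma)=0$ by~\cite[II.5.4(a)]{Jantzen}.
Otherwise $\gamma_i<\gamma_{i+1}$ for some $i$. Let $\tilde\gamma$ be obtained by exchanging these two entries.
It still satisfies~\eqref{eq:near}, and $l(\tilde\gamma)=l(\gamma)-1$.
The pairing of $\tilde\gamma-\omega$ with the $i$-th simple coroot is $\gamma_{i+1}-\gamma_i-1$, which lies between $0$ and $p-2$.
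In this range $H^{j+1}(R(\gamma))\simeq H^j(R(\tilde\gamma))$ for all $j$, by~\cite[II.5.4(d)]{Jantzen}. The claim follows.

\medskip

{\it Step 2.} Let $N=(\wedge^m)^{(1)}(k^d)$ and let $N^*$ be its contragredient. Duality and the tensor identity give
$$\RHom(\Delta(\lambda),F\otimes(\wedge^m)^{(1)})\simeq\RHom_G(F^\circ\otimes N,\nabla(\lambda))
\simeq\RHom_G\big(F^\circ,\RInd_B^G(\lambda\otimes N^*)\big).$$
As a $B$-module, $N^*$ has a filtration by the characters $-p\varepsilon_J$.
Here $J$ runs over the $m$-element subsets of $\{1,\dots,d\}$, and $\varepsilon_J$ is the indicator vector of $J$.
So our complex is built from the complexes $\RHom_G(F^\circ,R(\gamma^J))$, where $\gamma^J=\lambda+\omega-p\varepsilon_J$.
Each $\gamma^J$ satisfies~\eqref{eq:near}, because $\lambda+\omega$ is strictly decreasing.

By Step 1 we may discard those $J$ for which $\gamma^J$ has a repeated entry.
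For the others $R(\gamma^J)\simeq\nabla(\kappa)[-l(\gamma^J)]$.
If $\gamma^J$ has a negative entry, then $\kappa$ is not a polynomial weight.
Now $F^\circ$ has a finite projective resolution, whose terms are filtered by Weyl modules of polynomial highest weight.
So such a $J$ contributes zero, by~\eqref{eq:orth}.
For each remaining $J$, the weight $\kappa$ is a partition of $d-pm$, and the contribution is
$$\RHom_G(F^\circ,\nabla(\kappa))[-l(\gamma^J)]\simeq\RHom(\Delta(\kappa),F)[-l(\gamma^J)].$$

\medskip

{\it Step 3.} For such a $J$, move the beads of $\lambda$ indexed by $J$ down by $p$, one at a time, starting with the lowest.
The entries of $\gamma^J$ are distinct and non-negative, so each bead lands on a vacant position.
This is an $m$-sequence from $\lambda$ to $\kappa$.
Any two beads pass each other at most once, so its height is $l(\gamma^J)$.
For $m=1$ we obtain each rim $p$-hook of $\lambda$ exactly once.
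\end{proof}

Every $\rho\in\Pi_d$ has the form $(p\sigma,1^{d-pw})$ for a unique $w\geq0$ and a unique $\sigma\in\Pi_w$. In this notation
\begin{equation}\label{eq:rho}
I^\rho=(\otimes^{d-pw})\otimes(I^\sigma)^{(1)},\qquad\delta(\rho)=(p-1)w+\delta(\sigma).
\end{equation}
Let $\epsilon(w)$ be $w$ minus the sum of the base $p$ digits of $w$. This is the largest value of $\delta$ on $\Pi_w$.
It is a nondecreasing function of $w$, and it vanishes for $w<p$.
Put $\rho_w=(p,\dots,p,1^{d-pw})$, with $w$ parts equal to $p$.

\begin{proposition}\label{prop:mn}
Let $\lambda$ be a partition of $d$ and let $\rho=(p\sigma,1^{d-pw})$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $w>\wt(\lambda)$ then $\chi_{\Delta(\lambda)}(\rho)=0$. Otherwise $\tau_\lambda(\rho)\leq s_w(\lambda)+\delta(\sigma)$.
\item If some optimal $w$-sequence for $\lambda$ ends at a $p$-regular partition, then $\tau_\lambda(\rho_w)=s_w(\lambda)$.
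This always applies when $w=\wt(\lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $s=s_w(\lambda)$, with $s=-\infty$ if $w>\wt(\lambda)$, and let $r=d-pw$.
Let $F\in\cP_r$ have a dual Weyl filtration, and let $\alpha$ be a composition of $w$.
Apply Lemma~\ref{lem:pieri} once for each part of $\alpha$.
It shows that $\RHom(\Delta(\lambda),F\otimes(\wedge^\alpha)^{(1)})$ is built from the spaces $\Hom(\Delta(\kappa),F)[-l]$ attached to certain $w$-sequences. Hence
\begin{equation}\label{eq:vanish}
\Ext^i(\Delta(\lambda),F\otimes T^{(1)})=0\qquad\text{for } i>s,
\end{equation}
whenever $T\in\cP_w$ is a summand of a direct sum of functors $\wedge^\alpha$.

\medskip

(a) For every $V$ we have
$$H^j(\Theta^{-1}I^\sigma)(V)\simeq\Ext^j(\Gamma^{w,V},\Theta^{-1}I^\sigma)\simeq\Ext^j(\Theta\Gamma^{w,V},I^\sigma).$$
By Proposition~\ref{prop:mult} this vanishes unless $j=\delta(\sigma)$.
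So $\Theta^{-1}I^\sigma$ is isomorphic to a bounded complex of projectives in cohomological degrees at most $\delta(\sigma)$.
Applying $\Theta$, we find that $I^\sigma$ is isomorphic to a bounded complex $T^\bullet$ with $T^j=0$ for $j>\delta(\sigma)$, whose terms are summands of sums of functors $\wedge^\alpha$.
By~\eqref{eq:rho}, $\RHom(\Delta(\lambda),I^\rho)$ is therefore built from the complexes
$$\RHom\big(\Delta(\lambda),(\otimes^r)\otimes(T^j)^{(1)}\big)[-j],\qquad j\leq\delta(\sigma).$$
The injective functor $\otimes^r$ has a dual Weyl filtration.
By~\eqref{eq:vanish} there is no cohomology above degree $s+\delta(\sigma)$, and none at all if $s=-\infty$.

\medskip

(b) Let $\kappa$ be the $p$-regular end of an optimal sequence, and put $U=(\otimes^w)^{(1)}$.
Apply the case $m=1$ of Lemma~\ref{lem:pieri} $w$ times and use~\eqref{eq:orth}.
We find that $\RHom(\Delta(\lambda),\nabla(\kappa)\otimes U)$ is built from copies of $k[-l]$, one for each sequence from $\lambda$ to $\kappa$, where $l$ is the height.
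By (H2) all these $l$ have the same parity, so all connecting maps vanish. Thus
\begin{equation}\label{eq:top}
\Ext^s(\Delta(\lambda),\nabla(\kappa)\otimes U)\neq0.
\end{equation}
As $\kappa'$ is $p$-restricted, $P(\kappa')$ is a summand of $\otimes^r$.
The kernel of $P(\kappa')\to\Delta(\kappa')$ has a Weyl filtration.
Applying $\Theta$ gives an exact sequence
$$0\to K\to Q\to\nabla(\kappa)\to0,$$
in which $Q$ is a summand of $\otimes^r$ and $K$ has a dual Weyl filtration.
By~\eqref{eq:vanish} we have $\Ext^{s+1}(\Delta(\lambda),K\otimes U)=0$.
So $\Ext^s(\Delta(\lambda),Q\otimes U)$ maps onto the group~\eqref{eq:top}.
Since $Q\otimes U$ is a summand of $I^{\rho_w}$, we get $\tau_\lambda(\rho_w)\geq s$. Part (a) gives equality.
The last assertion follows from (H3).
\end{proof}

\begin{remark}\label{rem:cancel}
Some hypothesis is needed in (b). Let $p=2$ and $\lambda=(2,2)$, so that $s_1(\lambda)=1$.
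Tensor the sequence $0\to I^{(1)}\to\sym^2\to\wedge^2\to0$ with $\otimes^2$.
This shows that $\Ext^*(\Delta(\lambda),I^{\rho_1})$ is the cohomology of a complex $k\to k$.
For $V=k^2$ we have $V\otimes V\otimes V^{(1)}\simeq V\otimes\sym^3V$, which is filtered by $\nabla(4)$ and $\nabla(3,1)$.
So $\Hom(\Delta(\lambda),I^{\rho_1})=0$, and therefore $\chi_{\Delta(\lambda)}(\rho_1)=0$.
\end{remark}

\subsection{Internal tensor product of two Weyl functors}\label{sec:twoweyl}

We now combine the last two sections. Fix partitions $\lambda$ and $\mu$ of $d$, and put
$$W(\lambda,\mu)=\max_\rho\big(\tau_\lambda(\rho)+\tau_\mu(\rho)-\delta(\rho)\big).$$
We have $\chi_{\nabla(\mu')}(\rho)=t^{\delta(\rho)}\chi_{\Delta(\mu)}(\rho)$. So by Theorem~\ref{thm:main} this one number answers two questions:
\begin{equation}\label{eq:W}
W(\lambda,\mu)=\wfd\big(\Delta(\lambda)\intP\Delta(\mu)\big)=\hd\big(\Delta(\lambda)\intL\nabla(\mu')\big).
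\end{equation}
The character of $\Delta(\lambda)\intP\Delta(\mu)$ is the Kronecker product of the Schur functions indexed by $\lambda$ and $\mu$.
Indeed there is no higher homology, and $\intL$ induces the Kronecker product on the classes of the $\Gamma^\alpha$ by~\cite[Section 3.2]{KSS}.
So when $W(\lambda,\mu)=0$, the multiplicity of $\Delta(\nu)$ in a Weyl filtration is the Kronecker coefficient $g(\lambda,\mu,\nu)$.

\medskip

Let $m=\min(\wt(\lambda),\wt(\mu))$, and define
$$e_w=s_w(\lambda)+s_w(\mu)-(p-1)w\qquad(0\leq w\leq m).$$

\begin{definition}\label{def:exceptional}
The pair $(\lambda,\mu)$ is \emph{exceptional} if $e_m=\max_we_w$ and, for one of the two partitions, no optimal $m$-sequence ends at a $p$-regular partition.
\end{definition}

By (H3), a pair of equal weight is never exceptional. Nor is a pair in which the partition of larger weight has fewer than $p$ rows.

\begin{theorem}\label{thm:weyl}
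For all $\lambda$ and $\mu$ we have
$$W(\lambda,\mu)\leq\max_{0\leq w\leq m}\big(e_w+\epsilon(w)\big).$$
If $(\lambda,\mu)$ is not exceptional, then also
$$W(\lambda,\mu)\geq\max_{0\leq w\leq m}e_w.$$
If moreover $m<p$, the two bounds agree. In that case $\Delta(\lambda)\intP\Delta(\mu)$ has a Weyl filtration if and only if $s_w(\lambda)+s_w(\mu)\leq(p-1)w$ for all $w\leq m$.
\end{theorem}

\begin{proof}
Let $\rho=(p\sigma,1^{d-pw})$. By Proposition~\ref{prop:mn}(a), only $w\leq m$ contributes to $W(\lambda,\mu)$. For such $w$, equation~\eqref{eq:rho} gives
$$\tau_\lambda(\rho)+\tau_\mu(\rho)-\delta(\rho)\leq s_w(\lambda)+s_w(\mu)+2\delta(\sigma)-(p-1)w-\delta(\sigma)=e_w+\delta(\sigma).$$
This proves the upper bound.

\medskip

For the lower bound, let $w$ be the largest index at which $e_w$ is maximal.
We claim that each of $\lambda$ and $\mu$ has an optimal $w$-sequence with a $p$-regular end.
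If $w=m$, this holds because the pair is not exceptional.
Suppose that $w<m$ and that an optimal $w$-sequence, say for $\lambda$, ends at a partition that is not $p$-regular.
By (H3) it can be continued by a hook of leg length $p-1$. So $s_{w+1}(\lambda)\geq s_w(\lambda)+p-1$.
Together with (H1) for $\mu$, this gives $e_{w+1}\geq e_w$, contrary to the choice of $w$.
The claim follows, and Proposition~\ref{prop:mn}(b) gives
$$W(\lambda,\mu)\geq\tau_\lambda(\rho_w)+\tau_\mu(\rho_w)-\delta(\rho_w)=e_w.$$
For the last assertions, note that $\epsilon(w)=0$ for $w<p$ and that $e_0=0$.
\end{proof}

The term $\epsilon(w)$ cannot be dropped.
For $\lambda=\mu=(1^d)$ the product is $\sym^d$, and $W(\lambda,\mu)=\epsilon(d)=(p-1)m+\epsilon(m)$. So the upper bound is attained.

\medskip

The same method locates the higher homology of a product of two dual Weyl functors. Its existence was observed in~\cite[Section 3.3]{KSS} for $d=p=2$.

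\begin{proposition}\label{prop:nabla}
If $\lambda$ and $\mu$ have the same weight $m$, then
$$s_m(\lambda)+s_m(\mu)\leq\hd\big(\nabla(\lambda')\intL\nabla(\mu')\big)\leq s_m(\lambda)+s_m(\mu)+2\epsilon(m).$$
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:main} the middle term is $\max_\rho(\tau_\lambda(\rho)+\tau_\mu(\rho))$.
The lower bound is Proposition~\ref{prop:mn}(b) with $w=m$.
The upper bound follows from Proposition~\ref{prop:mn}(a), since $s_w$ and $\epsilon(w)$ are nondecreasing in $w$.
\end{proof}

When both first rows are long, as in the theory of stable Kronecker coefficients, the total weight is large. Even so the bounds in Theorem~\ref{thm:weyl} can agree.
For $w>\wt(\alpha)$ put $s_w(\alpha)=s_{\wt(\alpha)}(\alpha)$ in the next statement.

\begin{corollary}\label{cor:stable}
Let $p$ be odd, and let $\alpha$ and $\beta$ be any two partitions of weight less than $p$.
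Put $\lambda=(d-|\alpha|,\alpha)$ and $\mu=(d-|\beta|,\beta)$. For all large $d$,
$$W(\lambda,\mu)=\max_{0\leq w<p}\big(s_w(\alpha)+s_w(\beta)-(p-1)w\big).$$
\end{corollary}

\begin{proof}
Let $N=\max(p,|\alpha|+|\beta|)$.
The leg length of a rim hook is at most the number of its boxes below the first row of the diagram.
So $s_w(\lambda)+s_w(\mu)\leq N$ for all $w\leq m$, and $e_w+\epsilon(w)\leq N-(p-2)w<0$ for $N<w\leq m$.
For large $d$ we have $m>N$. Then $e_m<0=e_0$, so the pair is not exceptional.

For large $d$ and $w\leq N$, each hook in a $w$-sequence lies entirely in the first row or entirely below it.
Hence $s_w(\lambda)=s_w(\alpha)$ and $s_w(\mu)=s_w(\beta)$.
For $p\leq w\leq N$ this gives $e_w=e_{p-1}-(p-1)(w-p+1)$, while $\epsilon(w)\leq w-1\leq(p-1)(w-p+1)$.
So both bounds in Theorem~\ref{thm:weyl} equal $\max_{w<p}e_w$.
\end{proof}

\subsection{Specht filtrations of Kronecker products}\label{sec:specht}

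Suppose $W(\lambda,\mu)=0$. Applying $\Sch$ and dualizing, we see from~\eqref{eq:sch} that $S^\lambda\otimes S^\mu$ has a Specht filtration. This holds for every $p$.
The converse needs a hypothesis. The square of the sign module is a Specht module, although $\wedge^d\intP\wedge^d\simeq\sym^d$ has no Weyl filtration for $d\geq p$.
We use the graded character once more, to decide when a functor can be recovered from its image under $\Sch$.
For the next lemma compare~\cite{KN,Touze18}.

\begin{lemma}\label{lem:recover}
Let $X$ be a functor. Suppose that $\deg\chi_X(\rho)\leq2\delta(\rho)-r$ for all $\rho\neq(1^d)$.
If $r\geq2$, then $X\simeq\cR\Sch(X)$. If $r\geq3$, then also $(R^1\cR)(\Sch X)=0$.
\end{lemma}

\begin{proof}
Call a functor {\it null} if $\Sch$ kills it.
For $\rho\neq(1^d)$ the functor $I^\rho$ is null, since it has no weight $(1^d)$.
By Proposition~\ref{prop:mult}, the hypothesis says that
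$$\Ext^i(I^\rho,X)\simeq\Ext^i(X^\circ,I^\rho)=0\qquad\text{for } i<r\text{ and }\rho\neq(1^d).$$
We show by induction on $i<r$ that $\Ext^i(F,X)=0$ for every null $F$.
It is enough to treat simple $F$.
By Proposition~\ref{prop:twist}(a) there is an exact sequence $0\to K\to I^\rho\to F\to0$.
Here $\rho\neq(1^d)$ because $F$ is null, and so $K$ is null.
Both outer terms vanish in the exact sequence $\Ext^{i-1}(K,X)\to\Ext^i(F,X)\to\Ext^i(I^\rho,X)$. This completes the induction.

\medskip

Let $J^\bullet$ be the minimal injective resolution of $X$.
For $i<r$, no simple summand of the socle of $J^i$ is null.
A simple functor that is not null is a quotient of $\otimes^d$, and by duality it embeds in the injective functor $\otimes^d$.
So for $i<r$, the term $J^i$ is a summand of a sum of copies of $\otimes^d$.
For these $i$ the module $\Sch(J^i)$ is injective and the unit $J^i\to\cR\Sch(J^i)$ is an isomorphism.
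Thus $\Sch(J^0)\to\dots\to\Sch(J^{r-1})$ begins an injective resolution of $\Sch(X)$, and $\cR$ takes it back to $J^0\to\dots\to J^{r-1}$.
Both assertions follow.
\end{proof}

Let $p\geq5$. Then $\delta(\rho)\geq4$ for $\rho\neq(1^d)$, so the lemma applies with $r=3$ to every Weyl functor.
Hence $\cR((S^\lambda)^*)\simeq\Delta(\lambda)$, and $\cR$ turns a dual Specht filtration into a Weyl filtration with the same labels.
This is a result of Hemmer and Nakano~\cite{HN}.

\begin{theorem}\label{thm:specht}
Let $p\geq5$. Let $M$ and $N$ be $kS_d$-modules filtered by Specht modules with $p$-regular labels.
Put $X=\cR(M^*)$ and $Y=\cR(N^*)$. The following are equivalent.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $M\otimes N$ has a Specht filtration.
\item $X\intP Y$ has a Weyl filtration.
\item $\deg\chi_X(\rho)+\deg\chi_Y(\rho)\leq\delta(\rho)$ for all $\rho$.
\end{enumerate}
\end{theorem}

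\begin{proof}
The functors $X$ and $Y$ are filtered by Weyl functors with $p$-regular labels.
So $Z=X\intP Y$ is also the derived product, and (ii) is equivalent to (iii) by Theorem~\ref{thm:main}.
Since $\Sch\cR$ is isomorphic to the identity, \eqref{eq:sch} gives $\Sch(Z)\simeq(M\otimes N)^*$. Hence (ii) implies (i).

\medskip

For the converse, let $\lambda$ be $p$-regular and let $\rho=(p\sigma,1^{d-pw})$ with $w\geq1$.
By (H3), the first hook of any $w$-sequence for $\lambda$ has leg length at most $p-2$.
So its height is at most $(p-1)w-1$.
Proposition~\ref{prop:mn}(a) and~\eqref{eq:rho} now give $\tau_\lambda(\rho)\leq\delta(\rho)-1$.
By the long exact sequences, the same bound holds for $\deg\chi_X(\rho)$ and $\deg\chi_Y(\rho)$.
Therefore $\deg\chi_Z(\rho)\leq2\delta(\rho)-2$ for all $\rho\neq(1^d)$, and Lemma~\ref{lem:recover} gives
$$Z\simeq\cR((M\otimes N)^*).$$
If (i) holds, the right hand side has a Weyl filtration.
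\end{proof}

The next two consequences are stated purely in terms of the symmetric group.

\begin{corollary}\label{cor:mean}
Let $p$, $M$ and $N$ be as in Theorem~\ref{thm:specht}.
If $M\otimes M$ and $N\otimes N$ have Specht filtrations, then so does $M\otimes N$.
\end{corollary}

\begin{proof}
By condition (iii) for the two squares, $\deg\chi_X(\rho)$ and $\deg\chi_Y(\rho)$ are both at most $\delta(\rho)/2$.
\end{proof}

\begin{corollary}\label{cor:hooks}
Let $\lambda$ and $\mu$ be partitions of $d$, and let $m$ be the smaller of their weights.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item For every $p$, if $s_w(\lambda)+s_w(\mu)\leq(p-1)w-\epsilon(w)$ for all $w\leq m$, then $S^\lambda\otimes S^\mu$ has a Specht filtration in which $S^\nu$ occurs $g(\lambda,\mu,\nu)$ times.
\item Let $p\geq5$, let $\lambda$ and $\mu$ be $p$-regular, and suppose that the pair is not exceptional.
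If $S^\lambda\otimes S^\mu$ has a Specht filtration, then $s_w(\lambda)+s_w(\mu)\leq(p-1)w$ for all $w\leq m$.
For $m<p$ the converse holds as well.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), Theorem~\ref{thm:weyl} gives $W(\lambda,\mu)=0$. Apply $\Sch$ to a Weyl filtration of $\Delta(\lambda)\intP\Delta(\mu)$ and dualize.
In (b), Theorem~\ref{thm:specht} gives $W(\lambda,\mu)=0$, so all $e_w\leq0$ by Theorem~\ref{thm:weyl}. The converse for $m<p$ is (a).
\end{proof}

\begin{example}
Let $p=5$ and $d=10$. The partitions $\lambda=(4,3,2,1)$ and $\mu=(6,1^4)$ are $5$-regular of weight $2$.

The partition $\lambda$ has two rim $5$-hooks, each of leg length $2$. Removing them leaves $(2,1^3)$ or $(4,1)$. So $s_1(\lambda)=2$ and $s_2(\lambda)=5$.
The partition $\mu$ has one rim $5$-hook, of leg length $0$. Removing it leaves $(1^5)$. So $s_1(\mu)=0$ and $s_2(\mu)=4$.
Theorem~\ref{thm:weyl} gives
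$$W(\lambda,\lambda)=2,\qquad W(\lambda,\mu)=1,\qquad W(\mu,\mu)=0.$$
Thus $S^\mu\otimes S^\mu$ has a Specht filtration, while $S^\lambda\otimes S^\mu$ and $S^\lambda\otimes S^\lambda$ have none.
In all three cases the inequality for $w=1$ holds, so single rim hooks do not see the obstruction.
\end{example}

\end{document}
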